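\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\title{Bound modes inside the bandgap of a photonic crystal\\ with a periodic line defect}
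\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic line defect in a bandgap crystal is expected to guide every wave that it confines, so that the defect operator has no eigenvalues. We show that this is false for Maxwell's equations in the plane. We construct a two-dimensional photonic crystal and a periodic defect of finite width, with the same crystal on both sides, for which a defect band is exactly flat over the whole Brillouin zone. Its frequency lies in a bandgap of the crystal for both polarizations. It is an eigenvalue of infinite multiplicity, with eigenfunctions that decay exponentially both across and along the defect. The permittivity and the permeability are real symmetric, piecewise smooth and uniformly positive tensors. The proof combines a holomorphic representation of the fields, the index theorem for Toeplitz operators, and an exact method of opening a bandgap by small jumps of the coefficients.
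\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC2020).} 35Q61, 35P05, 35J15, 47B35.

\smallskip
\noindent\textbf{Keywords.} photonic crystal, line defect, waveguide, flat band, bound mode, Liouville equation.

\section{Introduction}

A line defect in a bandgap crystal is meant to carry waves at frequencies which the crystal itself forbids. To justify this, one has to show that the defect creates spectrum in the bandgap, that the corresponding modes are confined to the line, and that they travel along it. The first two questions are well understood; see, for example, \cite{KO,AHY}. The third asks whether the defect operator can have an eigenvalue. For a periodic defect, this is the question of whether a defect band can be flat. It was raised by Kuchment and Ong \cite[Section 5]{KO}; see also \cite[Section 9.2]{Kuchment}.

The known results on this question exclude flat bands. Waveguides with hard walls are treated in \cite{SW}, and waveguides in a homogeneous background in \cite{FK1,FK2,BDKMY}. For a periodic background in the plane, Hoang and Radosz \cite{HR} proved that $-\varepsilon^{-1}\Delta$ has no eigenvalues when the defect has finite width. Filonov \cite{Filonov} proved absolute continuity for planar operators with a regular scalar leading coefficient and a super-exponentially decaying defect. Ammari, Hiltunen and Yu \cite{AHY} considered discontinuous coefficients, and showed that the subwavelength defect band of a dilute bubbly crystal is nowhere flat. In the other direction, exactly flat edge bands occur in tight-binding models such as the zigzag edge of graphene \cite{Fujita}, and are approximated by continuum operators in the strong binding limit \cite{FW}. In three dimensions, rough coefficients can produce compactly supported eigenfunctions \cite{Filonov01}, but this relies on a failure of unique continuation.

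In this work, we prove that a periodic line defect of finite width can have a flat band inside the bandgap. We consider Maxwell's equations in a two-dimensional crystal, for waves propagating in its plane. Our main result, Theorem \ref{thm:main}, gives a lossless and reciprocal medium which is periodic along a strip and coincides with one fixed crystal on both sides of the strip. At a frequency forbidden for both polarizations of the crystal, this medium has a confined mode for \emph{every} quasi-periodicity. These modes superpose to exponentially localized standing waves. The result is exact, and no limit of high contrast or strong binding is involved. We know of no earlier example of this kind.

The construction has three steps. The first uses potentials $V$ which solve the Liouville equation. For these, solutions of $\Delta u+Vu=0$ can be written in terms of holomorphic functions. This is classical in the theory of minimal surfaces \cite{MR,EK}, and is related to the reducible Fermi curves of \cite{IKN,KN}. We glue two periodic potentials of this type without losing the representation. Confined modes then correspond to the kernel of a Toeplitz-type matrix of index one. Since the index does not depend on the quasi-periodicity, the band is flat.

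These potentials have no bandgap at the relevant frequency. In the second step we open one by letting the coefficients jump across parallel mirror lines. We show that the jumps do nothing except reparametrize the Brillouin zone, and that the new zone omits the points where the crystals propagate. The flat band therefore survives exactly. The splitting into even and odd parts used here goes back to Friedlander \cite{Friedlander}, who used it to exclude flat bands.

At this stage we have a junction of two different scalar crystals. In the third step we realize them as the two polarizations of a single photonic crystal, and let the defect convert one polarization into the other. For this we use the observation of Liu and Li \cite{LL} that tilted anisotropy acts as a gauge field.

Our medium is magnetic and anisotropic, and the defect couples the polarizations. We do not decide whether a scalar equation with discontinuous coefficients can have a flat band when the crystal is the same on both sides.

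The remaining sections are arranged as follows. In Section \ref{sec:prelim} we introduce the operators, the holomorphic representation and two explicit periodic potentials. In Section \ref{sec:toep} we formulate the problem, reduce the glued equation to a matrix equation and compute its index. In Section \ref{sec:bound} we open the bandgap and prove the main result. Section \ref{sec:concl} contains concluding remarks. The gluing is carried out in Appendix \ref{app:glue}, and a lemma on analytic Fredholm families is proved in Appendix \ref{app:fred}.

\section{Preliminaries}\label{sec:prelim}

We identify $x=(x_1,x_2)\in\R^2$ with $z=x_1+ix_2$, and write $\p=\frac12(\p_1-i\p_2)$ and $\pb=\frac12(\p_1+i\p_2)$. We let $Y_s=(0,1)\times\R$ be the unit strip and $Y^*=\R/2\pi\Z$ the Brillouin zone. A function is \emph{$\alpha$-quasi-periodic} if $u(z+1)=e^{i\alpha}u(z)$. A \emph{material parameter} is a piecewise smooth function on $\R^2$, with values in real symmetric matrices, which is bounded and uniformly positive.

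\subsection{Acoustic and Maxwell operators}\label{sec:ops}

Given a $2\times2$ material parameter $\rho$ and a scalar one $\kappa$, the acoustic operator
$$\A=-\kappa\nabla\cdot\rho^{-1}\nabla$$
is the self-adjoint operator in $L^2(\R^2,\kappa^{-1}dx)$ with form domain $H^1(\R^2)$. If $\rho$ and $\kappa$ are $\Z^2$-periodic, then by Floquet theory $\omega^2$ is in the spectrum precisely when $\A p=\omega^2p$ has a non-zero solution which is quasi-periodic in both variables, with real quasi-periodicities \cite{Kuchment}.

Given $3\times3$ material parameters $\varepsilon$ and $\mu$, Maxwell's equations for fields $E,H:\R^2\to\C^3$ read
\begin{equation}\label{eq:maxwell}
\curl E=i\omega\mu H,\qquad \curl H=-i\omega\varepsilon E,
\end{equation}
where $\p_3=0$. This is the eigenvalue equation of the Maxwell operator
$$\M(E,H)=\big(i\varepsilon^{-1}\curl H,\,-i\mu^{-1}\curl E\big).$$
It is self-adjoint in $L^2(\R^2;\C^6)$, weighted by $\varepsilon$ and $\mu$, on the domain where both curls are in $L^2$.

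The medium is \emph{uniaxial} if $\varepsilon=\diag(\varepsilon_\perp,\varepsilon_\perp,\varepsilon_3)$ and $\mu=\diag(\mu_\perp,\mu_\perp,\mu_3)$. In this case $\M$ splits into two polarizations. A frequency $\omega\ne0$ is then in its spectrum precisely when $\omega^2$ is in the spectrum of one of the acoustic operators
\begin{equation}\label{eq:pol}
-\varepsilon_3^{-1}\nabla\cdot\mu_\perp^{-1}\nabla,\qquad -\mu_3^{-1}\nabla\cdot\varepsilon_\perp^{-1}\nabla .
\end{equation}

\subsection{Holomorphic representation of solutions}

To a non-constant meromorphic function $f$ we associate the potential
\begin{equation}\label{eq:V}
V=\frac{8|f'|^2}{(1+|f|^2)^2}.
\end{equation}
It is unchanged if $f$ is inverted or multiplied by a unimodular constant. It is real-analytic, and vanishes exactly at the critical points of $f$, regarded as a map into the Riemann sphere. Elsewhere it satisfies the Liouville equation $\p\pb\log V=-V/4$. We study the equation
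\begin{equation}\label{eq:jacobi}
\Delta u+Vu=0 .
\end{equation}
The following lemma is classical (compare \cite{MR,EK}), and we include the proof.

\begin{lem}\label{lem:rep}
Let $z_0$ be a simple critical point of $f$ with $f(z_0)\ne\infty$, and let $b=f'''(z_0)/(2f''(z_0))$.
\begin{itemize}
\item[(i)] Away from the critical points, if $h$ is holomorphic, then
\begin{equation}\label{eq:rep}
u=h'+h\,\p\log V
\end{equation}
solves \eqref{eq:jacobi}, and $\pb u=-Vh/4$.
\item[(ii)] Suppose that $h=c/(z-z_0)+d+O(z-z_0)$ is meromorphic near $z_0$. Then \eqref{eq:rep} is bounded near $z_0$ if and only if $d+bc=0$. In that case it is a smooth solution near $z_0$.
\item[(iii)] If $u$ is a smooth solution of \eqref{eq:jacobi}, then $Q[u]=\p^2u-(\p\log V)\,\p u$ is holomorphic away from the critical points, and
$$Q[u]=-\p u(z_0)\Big(\frac1{z-z_0}+b\Big)+O(|z-z_0|).$$
\end{itemize}
\end{lem}

\begin{proof}
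The Liouville equation gives $\pb u=-Vh/4$. Hence $\Delta u=-\p(Vh)=-Vu$, which proves (i). Next,
$$\p\log V=\frac{f''}{f'}-\frac{2\bar ff'}{1+|f|^2}=\frac1{z-z_0}+b+O(|z-z_0|).$$
In (ii), the function $f'h$ is holomorphic at $z_0$, and $h'+hf''/f'$ has principal part $(d+bc)/(z-z_0)$. This proves (ii).

In (iii), both terms of $Q[u]$ have $\pb$-derivative $-\p(Vu)/4$, so $Q[u]$ is holomorphic. Since $V(z_0)=0$, we have $\p\pb u(z_0)=0$. Thus $\p u=\p u(z_0)+\p^2u(z_0)(z-z_0)+O(|z-z_0|^2)$, and the expansion follows.
\end{proof}

\subsection{Two periodic potentials}\label{sec:two}

For $\Im\tau>0$, let $\sn,\cn,\dn$ be the Jacobi elliptic functions with nome $q=e^{i\pi\tau}$ and quarter-periods $K$ and $\tau K$. Define
$$f_\tau(z)=\cn(2Kz)+i\sn(2Kz).$$
The standard properties of these functions \cite[Chapter XXII]{WW} give $f_\tau'/f_\tau=2iK\dn(2Kz)$ and
\begin{equation}\label{eq:ftau}
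f_\tau(z+1)=-f_\tau(z),\qquad f_\tau(z+\tau)=-1/f_\tau(z),\qquad f_\tau(-z)=1/f_\tau(z).
\end{equation}
The zeros and poles of $f_\tau$ are simple. Its critical points are the zeros of $\dn(2Kz)$, which are simple and form the set $\frac{1+\tau}2+\Z+\tau\Z$. By \eqref{eq:ftau}, $f_\tau$ is even about each of them, so $b=0$ there. The Fourier series of $\dn$ gives $f_\tau=e^{ia_\tau}$, where
$$a_\tau(z)=\pi z+2\sum_{n\ge1}\frac{q^n\sin2\pi nz}{n(1+q^{2n})},\qquad |x_2|<\tfrac12\Im\tau .$$

We choose
$$\tau_+=\frac{1+i}2,\qquad \tau_-=i,\qquad f_+(z)=e^{-i\pi/4}f_{\tau_+}\big(z+\tfrac14\big),\qquad f_-=f_{\tau_-},$$
and let $V_\pm$ be the potentials \eqref{eq:V} of $f_\pm$. By \eqref{eq:ftau}, $V_\pm$ is periodic with respect to $\Lambda_\pm=\Z+\tau_\pm\Z$. Both lattices are square and contain $\Z+i\Z$, but $\Lambda_+$ meets the $x_1$-axis along a diagonal. The critical points of $f_\pm$ form the sets $\zeta_\pm+\Lambda_\pm$, where $\zeta_+=\frac12+\frac i4$ and $\zeta_-=\frac12+\frac i2$.

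With $q_0=e^{-\pi/2}$, we have $f_\pm=e^{ia_\pm}$, where
\begin{align}
a_+(z)&=\pi z+2\sum_{n\ \mathrm{even}}\frac{q_0^n\sin2\pi nz}{n(1+q_0^{2n})}+2i\sum_{n\ \mathrm{odd}}\frac{q_0^n\cos2\pi nz}{n(1-q_0^{2n})}, && |x_2|<\tfrac14,\label{eq:ap}\\
a_-(z)&=\pi z+2\sum_{n}\frac{q_0^{2n}\sin2\pi nz}{n(1+q_0^{4n})}, && |x_2|<\tfrac12,\label{eq:am}
\end{align}
and the sums are over $n\ge1$. In particular $a_\pm(-\bar z)=-\overline{a_\pm(z)}$, and hence $f_\pm(-\bar z)=\overline{f_\pm(z)}$.

\section{Toeplitz representation of the defect modes}\label{sec:toep}

\subsection{Formulation of the line defect problem}

A \emph{crystal} is a pair of $\Z^2$-periodic material parameters $(\varepsilon_0,\mu_0)$. A \emph{periodic line defect} in it is a pair of material parameters $(\varepsilon,\mu)$, $1$-periodic in $x_1$, such that for some $L>0$
$$\varepsilon=\varepsilon_0,\quad\mu=\mu_0\qquad\text{for }|x_2|>L .$$
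A \emph{defect mode} is a non-zero $\alpha$-quasi-periodic solution of \eqref{eq:maxwell} which is square integrable in $Y_s$. A \emph{bound mode} is a non-zero solution which is square integrable in $\R^2$. We look for a frequency in a bandgap of the crystal at which there is a defect mode for every $\alpha\in Y^*$. In this section we solve the auxiliary equation \eqref{eq:jacobi} for a potential which joins $V_+$ to $V_-$.

\subsection{Gluing the two potentials}

Let $\Pi_+=\{x_2>0\}$ and $\Pi_-=\{x_2<-\frac14\}$. The next proposition is proved in Appendix \ref{app:glue}.

\begin{prop}\label{prop:glue}
There are a meromorphic function $f$ on $\C$, a homeomorphism $\Phi$ of $\C$ and real numbers $s_\pm$ with the following properties.
\begin{itemize}
\item[(i)] $\Phi$ commutes with $z\mapsto z+1$ and $z\mapsto-\bar z$. Moreover, $f(z+1)=-f(z)$ and $f(-\bar z)=\overline{f(z)}$.
\item[(ii)] In $\Pi_\pm$, the map $\Phi$ is holomorphic and $f\circ\Phi=f_\pm$. As $x_2\to\pm\infty$, the function $\Phi(z)-z-is_\pm$ and all its derivatives are $O(e^{-2\pi|x_2|})$.
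\item[(iii)] The critical points of $f$ are the images under $\Phi$ of the critical points of $f_\pm$ in $\Pi_\pm$.
\end{itemize}
\end{prop}

From now on $f$ is this function and $V$ is its potential. The critical points of $f$ are simple and are given by $z_j+\Z$, $j\in\Z$, where
$$z_j=\Phi(\zeta_++j\tau_+)\quad(j\ge0),\qquad z_j=\Phi(\zeta_-+j\tau_-)\quad(j<0).$$
Let $b_j=f'''(z_j)/(2f''(z_j))$. Since $b=0$ for $f_\pm$, the chain rule gives $b_j=\frac32(\Phi^{-1})''(z_j)/(\Phi^{-1})'(z_j)$. Hence $b_j\to0$ as $|j|\to\infty$.

In $\Pi_\pm$ we have $V_\pm=|\Phi'|^2\,V\circ\Phi$. It follows that $V$ is bounded, and that $\p\log V$ is bounded outside discs of any fixed radius about the critical points.

\subsection{The equation for the source strengths}

For $0<\Re k<2\pi$, we introduce the $k$-quasi-periodic Cauchy kernel
$$\Gamma^k(z)=\frac{\pi e^{i(k-\pi)z}}{\sin\pi z}=\frac1z+i(k-\pi)+O(z).$$
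For $\Re k$ in a compact subset of $(0,2\pi)$, and $z$ at a fixed positive distance from $\Z$, there are $C,\gamma_0>0$ such that
\begin{equation}\label{eq:Gbound}
|\Gamma^k(z)|\le Ce^{-\gamma_0|x_2|+|\Im k||x_1|}.
\end{equation}
We place a source of strength $c_j$ at each critical point and set
\begin{equation}\label{eq:h}
h(z)=\sum_{j\in\Z}c_j\Gamma^k(z-z_j).
\end{equation}
By Lemma \ref{lem:rep}(ii), the function \eqref{eq:rep} is a smooth solution in the whole plane precisely when
\begin{equation}\label{eq:T}
(\T^kc)_j:=\big(i(k-\pi)+b_j\big)c_j+\sum_{l\ne j}\Gamma^k(z_j-z_l)\,c_l=0\qquad\text{for all }j\in\Z .
\end{equation}
This matrix has the form of a Calogero--Moser Lax matrix \cite{Krichever}. We have
$$|\Re(z_j-z_l)|\le\tfrac12|j-l|+C,\qquad |\Im(z_j-z_l)|\ge\tfrac12|j-l|-C .$$
So by \eqref{eq:Gbound} the entries of $\T^k$ decay exponentially in $|j-l|$, uniformly for $k$ in a complex neighbourhood of any compact subinterval of $(0,2\pi)$. In particular, $\T^k$ is bounded on $\ell^2(\Z)$.

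\subsection{The symbols of the periodic problems}

For $k\in(0,2\pi)$ and $\eta\in\R$, define
$$\Gamma_\pm^{k,\eta}(z)=\sum_{m\in\Z}e^{im\eta}\,\Gamma^k(z-m\tau_\pm).$$
This function is multiplied by $e^{ik}$ and $e^{i\eta}$ under translation by $1$ and $\tau_\pm$. Its poles are simple and lie in $\Lambda_\pm$. By Liouville's theorem, every meromorphic function with these properties is a multiple of it. Near the origin, $\Gamma_\pm^{k,\eta}(z)=1/z+\sigma_\pm(k,\eta)+O(z)$, where
\begin{equation}\label{eq:sigma}
\sigma_\pm(k,\eta)=i(k-\pi)+\sum_{m\ne0}\Gamma^k(m\tau_\pm)e^{-im\eta}.
\end{equation}
Up to normalization, this is the gradient of the Green's function of a torus, whose zeros are studied in \cite{LW}. For square lattices we can compute it directly.

\begin{lem}\label{lem:wind}
For $k\in(0,2\pi)\setminus\{\pi\}$, the functions $\sigma_\pm(k,\cdot)$ have no zeros. As $\eta$ runs from $0$ to $2\pi$, the winding number of $\sigma_-$ is $0$ and that of $\sigma_+$ is $-\operatorname{sgn}\sin k$.
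\end{lem}

\begin{proof}
Put $\xi=k-\pi$. For $\tau_-=i$, formula \eqref{eq:sigma} becomes
$$\sigma_-(k,\eta)=i\xi+2\pi i\sum_{m\ge1}\frac{\sinh m(\xi+i\eta)}{\sinh m\pi},\qquad\text{so that}\qquad \Im\sigma_-=\pi\sum_{m\in\Z}\frac{\sinh m\xi}{\sinh m\pi}e^{im\eta},$$
where the quotient is $\xi/\pi$ for $m=0$. The Fourier transform of $y\mapsto\sinh\xi y/\sinh\pi y$ is $\eta\mapsto\sin\xi/(\cosh\eta+\cos\xi)$. Poisson summation gives
$$\Im\sigma_-(k,\eta)=-P(k,\eta)\sin k,\qquad P(k,\eta)=\sum_{n\in\Z}\frac{\pi}{\cosh(\eta+2\pi n)-\cos k}.$$
The function $P$ is positive and continuous outside $(2\pi\Z)^2$. This proves the claims about $\sigma_-$.

We now read $k$ modulo $2\pi$. For $\eta\notin2\pi\Z$, comparing multipliers and residues gives $i\Gamma_-^{k,\eta}(iz)=\Gamma_-^{\eta,-k}(z)$. Thus $i\sigma_-(k,\eta)=\sigma_-(\eta,-k)$, and
$$\sigma_-(k,\eta)=-P(\eta,k)\sin\eta-iP(k,\eta)\sin k .$$
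Since $i\tau_+=\tau_+-1$, we have $\Lambda_+=\tau_+\Lambda_-$, and in the same way $\tau_+\Gamma_+^{k,\eta}(\tau_+z)=\Gamma_-^{\eta,\eta-k}(z)$. Therefore
$$\tau_+\sigma_+(k,\eta)=-P(\eta-k,\eta)\sin(\eta-k)-iP(\eta,\eta-k)\sin\eta .$$
The values of $\eta$ excluded in this derivation are covered by continuity.

The two sines never vanish together, because $\sin k\ne0$. So $\sigma_+$ has no zeros, and it has the same winding number as $\sin(\eta-k)+i\sin\eta$. This curve is the image of the unit circle under a real linear map with determinant $-\sin k$.
\end{proof}

\begin{lem}\label{lem:nobloch}
Let $k\in\R\setminus\pi\Z$. If a $k$-quasi-periodic solution of $\Delta u+V_\pm u=0$ satisfies $u(z+i)=\lambda u(z)$ with $|\lambda|=1$, then $u=0$.
\end{lem}

\begin{proof}
We may assume that $u(z+\tau_\pm)=e^{i\eta}u(z)$ with $\eta\in\R$. For $\tau_-$ this is the hypothesis. For $\tau_+$, translation by $2\tau_+=1+i$ multiplies $u$ by a number $e^{2i\eta}$, and we treat the two functions $u\pm e^{-i\eta}u(\cdot+\tau_+)$ separately.

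Consider a meromorphic function with the multipliers of $u$ or of $\bar u$, and with at most simple poles, all in $\zeta_\pm+\Lambda_\pm$. It is a multiple of a translate of $\Gamma_\pm^{k,\eta}$ or $\Gamma_\pm^{-k,-\eta}$. By Lemma \ref{lem:wind}, it vanishes identically if the constant term of its Laurent series at $\zeta_\pm$ is zero.

Since $b=0$, Lemma \ref{lem:rep}(iii) shows that this applies to $Q[\bar u]$. Hence $Q[\bar u]=0$, and $\pb u=0$ at the critical points. Set $h=-4\pb u/V_\pm$. Then $\pb h=-4\overline{Q[\bar u]}/V_\pm=0$ away from the critical points. The zeros of $V_\pm$ are exactly quadratic, so $h$ has at most simple poles. The equation for $u$ gives
$$u=V_\pm^{-1}\p(V_\pm h)=h'+h\,\p\log V_\pm .$$
As $u$ is bounded, the constant term of $h$ at $\zeta_\pm$ vanishes by Lemma \ref{lem:rep}(ii). Therefore $h=0$ and $u=0$.
\end{proof}

\subsection{Existence of confined solutions}

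\begin{lem}\label{lem:index}
For $k\in(\pi,2\pi)$, the operator $\T^k$ is Fredholm on $\ell^2(\Z)$ and has index $1$.
\end{lem}

\begin{proof}
Let $\T_+$ and $\T_-$ be the Toeplitz operators on $\ell^2(\{j\ge0\})$ and $\ell^2(\{j<0\})$ with diagonal entries $i(k-\pi)$ and off-diagonal entries $\Gamma^k((j-l)\tau_\pm)$. The entries of $\T^k-\T_-\oplus\T_+$ decay exponentially in $|j-l|$. They tend to zero along each diagonal, by Proposition \ref{prop:glue}(ii) and since $b_j\to0$. Hence this difference is compact.

A Toeplitz operator $(t_{j-l})_{j,l\ge0}$ whose symbol $\sum t_me^{im\eta}$ is continuous and has no zeros is Fredholm, and its index is minus the winding number of the symbol \cite{BS}. The symbol of $\T_+$ is $\sigma_+(k,-\eta)$, so its index is $1$ by Lemma \ref{lem:wind}. After the reflection $j\mapsto-1-j$, the same theorem shows that $\T_-$ has index $0$.
\end{proof}

\begin{prop}\label{prop:modes}
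Let $I\subset(\pi,2\pi)$ be a compact interval. There are $k$-quasi-periodic solutions $u_k$ of \eqref{eq:jacobi} in $\R^2$, holomorphic in $k$ in a complex neighbourhood of $I$, such that $u_k\ne0$ for $k\in I$ and
$$|u_k|+|\nabla u_k|\le Ce^{-\gamma|x_2|}\quad\text{in }\overline{Y_s},$$
with $C,\gamma>0$ independent of $k$.
\end{prop}

\begin{proof}
Conjugating $\T^k$ by the weight $e^{\gamma_1|j|}$ changes it by $O(\gamma_1)$ in norm, uniformly for $k$ near $I$. So for small $\gamma_1>0$, the operators $\T^k$ form a holomorphic family of Fredholm operators of index $1$ on $\{c: (e^{\gamma_1|j|}c_j)\in\ell^2\}$. By Lemma \ref{lem:fred}, equation \eqref{eq:T} has a solution $c(k)$ in this space which is holomorphic near $I$ and non-zero on $I$.

Define $h$ by \eqref{eq:h} and $u_k$ by \eqref{eq:rep}. Then $u_k$ is a smooth $k$-quasi-periodic solution. It is non-zero for $k\in I$, because $\pb u_k=-Vh/4$ and $h$ has residue $c_j(k)$ at $z_j$.

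Take $|\Im k|$ small compared with $\gamma_1$, and $|x_1|\le2$. By \eqref{eq:Gbound} and Cauchy's estimates, $h$, $h'$ and hence $u_k$ are $O(e^{-\gamma|x_2|})$ outside discs of a small fixed radius about the critical points. Since $V$ is bounded, the maximum principle for small discs extends the bound on $u_k$ into these discs. Interior elliptic estimates give the bound on $\nabla u_k$.
\end{proof}

\section{Bound modes in the defect}\label{sec:bound}

We now convert the solutions $u_k$ into defect modes. We first construct an acoustic medium which is exactly periodic in two half-planes, and show that it has a flat band in a common bandgap. We then embed it in a photonic crystal with a line defect.

\subsection{The acoustic medium}\label{sec:medium}

The potential $V$ is only asymptotically periodic, and we correct this by a change of variables. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Define
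$$\Psi(z)=z+\chi(|x_2|-R)\big(\Phi(z-is_\pm)-z\big)\qquad\text{for }\pm x_2\ge0 .$$
Fix $R$ large. By Proposition \ref{prop:glue}, $\Psi$ is smooth and $C^1$-close to the identity, so it is a diffeomorphism. It commutes with $z\mapsto z+1$ and $z\mapsto-\bar z$, and maps $Y_s$ onto itself. Set
$$A=(\det D\Psi)\,(D\Psi)^{-1}(D\Psi)^{-T},\qquad W=(\det D\Psi)\,V\circ\Psi,\qquad \L=\nabla\cdot A\nabla+W .$$
If $u$ solves \eqref{eq:jacobi}, then $\L(u\circ\Psi)=0$. For $\pm x_2\ge R+1$ the map $\Psi$ is conformal, and there $\L$ coincides with
$$\L_\pm=\Delta+W_\pm,\qquad W_\pm(z)=V_\pm(z-is_\pm).$$
The operators $\L$ and $\L_\pm$ commute with $x_1\mapsto x_1+1$ and $x_1\mapsto-x_1$. In particular,
\begin{equation}\label{eq:lines}
A_{12}=0,\qquad\p_1W=0\qquad\text{on the lines }x_1\in\Z .
\end{equation}

The zeros of $W$ are non-degenerate minima, so $\nabla\cdot A\nabla W>0$ at each of them. Since the coefficients are periodic in $x_1$ and eventually periodic in $x_2$, compactness shows that
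$$\L(1+\beta W)=W(1+\beta W)+\beta\,\nabla\cdot A\nabla W$$
has a positive lower bound for small $\beta>0$. Fix such a $\beta$, and define
\begin{equation}\label{eq:phi}
\phi=(1+\beta W)(1+\delta\cos\pi x_1)\quad\text{in }Y_s,
\end{equation}
extended $1$-periodically in $x_1$. Here $\delta\in(0,1)$ is so small that $\L\phi$ still has a positive lower bound in $Y_s$. The function $\phi$ jumps across the lines $x_1\in\Z$. Denote the limits from the right and from the left by $|_+$ and $|_-$. Then
\begin{equation}\label{eq:jump}
\phi|_+=r\,\phi|_-,\qquad\p_1\phi|_\pm=0,\qquad\text{where } r=\frac{1+\delta}{1-\delta}>1 .
\end{equation}

We define the material parameters
\begin{equation}\label{eq:rhokappa}
\rho=\phi^{-2}A^{-1},\qquad\kappa=(\phi\,\L\phi)^{-1},
\end{equation}
where $\L\phi$ is computed between the lines, and let $\A$ be the corresponding acoustic operator. The same formulas with $\L_\pm$ and $W_\pm$ in place of $\L$ and $W$ define scalar $\Z^2$-periodic material parameters $\rho_\pm,\kappa_\pm$, and operators $\A_\pm$. We have $\rho=\rho_\pm I$ and $\kappa=\kappa_\pm$ for $\pm x_2\ge R+1$.

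\subsection{Opening of the bandgap}

For $r\ge1$ and $\alpha\in\R$, let $\S(r,\alpha)$ be the space of smooth solutions of $\L v=0$ in $\overline{Y_s}$ such that
\begin{equation}\label{eq:bc}
e^{i\alpha}v(0,\cdot)=r\,v(1,\cdot),\qquad e^{i\alpha}\p_1v(0,\cdot)=r^{-1}\p_1v(1,\cdot).
\end{equation}
Thus $\S(1,k)$ consists of the restrictions of the $k$-quasi-periodic solutions of $\L u=0$ in $\R^2$. In the next two lemmas, $r$ is the number in \eqref{eq:jump}. Both lemmas hold equally for $\L_\pm$ and $\A_\pm$.

\begin{lem}\label{lem:liouv}
The map $p\mapsto\phi p|_{Y_s}$ is a bijection from the $\alpha$-quasi-periodic solutions $p\in H^1_{\mathrm{loc}}(\R^2)$ of $\A p=p$ onto $\S(r,\alpha)$.
\end{lem}

\begin{proof}
Put $v=\phi p$. Between the lines $x_1\in\Z$ we have
$$\phi\,\L v=\nabla\cdot(\phi^2A\nabla p)+\phi(\L\phi)p=\nabla\cdot\rho^{-1}\nabla p+\kappa^{-1}p .$$
Weak solutions are smooth up to these lines from each side. Across the lines, the equation requires continuity of $p$ and of its flux. By \eqref{eq:lines} and \eqref{eq:jump}, the flux is $A_{11}\phi\,\p_1v$. The conditions are therefore $v|_+=rv|_-$ and $\p_1v|_+=r^{-1}\p_1v|_-$. For $\alpha$-quasi-periodic $v$, they are equivalent to \eqref{eq:bc}.
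\end{proof}

The following lemma is the key to opening the gap without bending the band. We write $v=v_e+v_o$ for the decomposition into even and odd parts about the line $x_1=\frac12$, and set
$$m(r,\alpha)=\frac{e^{i\alpha}-r}{e^{i\alpha}+r},\qquad t=\frac{2}{r+r^{-1}}\in(0,1).$$

\begin{lem}\label{lem:hecke}
Let $\alpha,k\in\R$ satisfy
\begin{equation}\label{eq:disp}
\cos k=t\cos\alpha .
\end{equation}
Then
$$u\mapsto u_e+\frac{m(r,\alpha)}{m(1,k)}\,u_o$$
is a bijection from $\S(1,k)$ onto $\S(r,\alpha)$.
\end{lem}

\begin{proof}
Since $r>1$ and $|\cos k|<1$, the numbers $m(r^{\pm1},\alpha)$ and $m(1,k)$ are finite and non-zero. Since $\L$ commutes with $x_1\mapsto1-x_1$, the even and odd parts of a solution are solutions. In terms of these parts, \eqref{eq:bc} reads
$$v_o=m(r,\alpha)\,v_e,\qquad\p_1v_e=m(r^{-1},\alpha)\,\p_1v_o\qquad\text{on }x_1=1 .$$
Multiplying the odd part by a non-zero constant multiplies the first coefficient by this constant and divides the second by it. So it suffices to check that the product of the two coefficients is the same for both spaces. Indeed, by \eqref{eq:disp},
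$$m(r,\alpha)\,m(r^{-1},\alpha)=\frac{t\cos\alpha-1}{t\cos\alpha+1}=\frac{\cos k-1}{\cos k+1}=m(1,k)^2 .\qedhere$$
\end{proof}

As $\alpha$ runs through the whole Brillouin zone, the solutions $k$ of \eqref{eq:disp} stay away from $\pi\Z$. These are the only values at which the potentials $V_\pm$ can propagate.

\begin{prop}\label{prop:gap}
The number $1$ is in the spectrum of neither $\A_+$ nor $\A_-$.
\end{prop}

\begin{proof}
Otherwise, $\A_\pm p=p$ has a non-zero solution which is $\alpha$-quasi-periodic and satisfies $p(z+i)=\lambda p(z)$, with $\alpha\in\R$ and $|\lambda|=1$. Choose $k$ satisfying \eqref{eq:disp}. For the periodic operators, the bijections of Lemmas \ref{lem:liouv} and \ref{lem:hecke} commute with translation by $i$. They therefore produce a non-zero $k$-quasi-periodic solution of $\L_\pm u=0$ with $u(z+i)=\lambda u(z)$. Since $k\notin\pi\Z$, this contradicts Lemma \ref{lem:nobloch}.
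\end{proof}

\begin{prop}\label{prop:flat}
For every $\alpha\in Y^*$, the equation $\A p=p$ has a non-zero $\alpha$-quasi-periodic solution $p_\alpha$ with $|p_\alpha|+|\nabla p_\alpha|\le Ce^{-\gamma|x_2|}$. It also has a non-zero solution with $|p|+|\nabla p|\le Ce^{-\gamma|x|}$. Here $\gamma>0$.
\end{prop}

\begin{proof}
Let $k(\alpha)=2\pi-\arccos(t\cos\alpha)$. Since $t<1$, this function is real-analytic and $2\pi$-periodic, and its range is a compact interval $I\subset(\pi,2\pi)$. Take $u_k$ from Proposition \ref{prop:modes}. Then $u_{k(\alpha)}\circ\Psi$ is a non-zero element of $\S(1,k(\alpha))$. Applying Lemma \ref{lem:hecke} and then Lemma \ref{lem:liouv}, we obtain $p_\alpha$.

By construction, $\alpha\mapsto p_\alpha|_{Y_s}$ is $2\pi$-periodic and extends holomorphically to a strip $|\Im\alpha|\le\gamma_2$ with $\gamma_2>0$. The bound $|p_\alpha|+|\nabla p_\alpha|\le Ce^{-\gamma|x_2|}$ holds in $Y_s$ for all these $\alpha$. The function $p=\frac1{2\pi}\int_{Y^*}p_\alpha\,d\alpha$ is a solution, and
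$$p(z+n)=\frac1{2\pi}\int_{Y^*}e^{in\alpha}p_\alpha(z)\,d\alpha,\qquad z\in Y_s,\ n\in\Z .$$
These are the Fourier coefficients of a non-zero function of $\alpha$, so $p\ne0$. Shifting the contour shows that they, and their gradients, are bounded by $Ce^{-\gamma_2|n|-\gamma|x_2|}$.
\end{proof}

\subsection{A flat band in a photonic crystal with a line defect}

We can now prove our main result.

\begin{thm}\label{thm:main}
There exist a uniaxial crystal $(\varepsilon_0,\mu_0)$ and a periodic line defect $(\varepsilon,\mu)$ in it with the following properties.
\begin{itemize}
\item[(i)] The frequency $\omega=1$ lies in a bandgap of the Maxwell operator of the crystal.
\item[(ii)] For every $\alpha\in Y^*$ there is an $\alpha$-quasi-periodic defect mode of frequency $\omega=1$, which decays exponentially as $|x_2|\to\infty$.
\item[(iii)] The frequency $\omega=1$ is an eigenvalue of infinite multiplicity of the Maxwell operator of $(\varepsilon,\mu)$. It has an eigenfunction satisfying $|E|+|H|\le Ce^{-\gamma|x|}$ for some $\gamma>0$.
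\end{itemize}
\end{thm}

\begin{proof}
We define the crystal by
$$\varepsilon_0=\diag(\rho_-,\rho_-,\kappa_+^{-1}),\qquad\mu_0=\diag(\rho_+,\rho_+,\kappa_-^{-1}).$$
Its two polarizations \eqref{eq:pol} are $\A_+$ and $\A_-$. By Proposition \ref{prop:gap}, the frequency $1$ is not in its spectrum. The spectra of $\A_\pm$ contain $0$ and are unbounded, so $1$ lies in a gap between bands. This proves (i).

Next we define the defect. For $L\ge R+1$, let $\theta(x_2)$ be the continuous function which equals $0$ for $x_2\ge L$, equals $\pi/2$ for $x_2\le-L$, and is linear in between. Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We set $(\varepsilon,\mu)=(\varepsilon_0,\mu_0)$ for $|x_2|>L$, and
\begin{equation}\label{eq:defect}
\varepsilon=\begin{pmatrix}J\rho J^T&J\nabla\theta\\(J\nabla\theta)^T&\kappa^{-1}\end{pmatrix},\qquad
\mu=\begin{pmatrix}J\rho J^T&-J\nabla\theta\\-(J\nabla\theta)^T&\kappa^{-1}\end{pmatrix}\qquad\text{for }|x_2|\le L,
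\end{equation}
with $\rho$ and $\kappa$ as in \eqref{eq:rhokappa}. These matrices are real, symmetric, piecewise smooth and $1$-periodic in $x_1$. The Schur complement of the upper left block is $\kappa^{-1}-\nabla\theta\cdot\rho^{-1}\nabla\theta$ in both cases. Since $|\nabla\theta|\le\pi/(4L)$, and $\rho$ and $\kappa$ do not depend on $L$, both matrices are uniformly positive for large $L$. Fix such an $L$.

Let $p\in H^1_{\mathrm{loc}}(\R^2)$ solve $\A p=p$, and put $w=\rho^{-1}\nabla p$, so that $\nabla\cdot w=-\kappa^{-1}p$. We write vectors in $\C^3$ as $F=(F_\perp,F_3)$, and define
\begin{equation}\label{eq:fields}
E=(\sin\theta\,Jw,\ p\cos\theta),\qquad iH=(\cos\theta\,Jw,\ p\sin\theta).
\end{equation}
We have $\curl F=(J\nabla F_3,\ \nabla\cdot JF_\perp)$ and $J^2=-I$. Since $\theta$ is Lipschitz, it follows that, in the sense of distributions in $\R^2$,
\begin{align*}
\curl E&=\big(\cos\theta\,J\rho w-p\sin\theta\,J\nabla\theta,\ \ \kappa^{-1}p\sin\theta-\cos\theta\,\nabla\theta\cdot w\big),\\
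\curl(iH)&=\big(\sin\theta\,J\rho w+p\cos\theta\,J\nabla\theta,\ \ \kappa^{-1}p\cos\theta+\sin\theta\,\nabla\theta\cdot w\big).
\end{align*}
We claim that the right-hand sides are $\mu(iH)$ and $\varepsilon E$.
\begin{itemize}
\item For $|x_2|\le L$, this follows from \eqref{eq:defect} and $J^TJ=I$.
\item For $x_2>L$ we have $\theta=0$, $E=(0,p)$ and $iH=(Jw,0)$. The right-hand sides are $(\rho_+Jw,0)=\mu_0(iH)$ and $(0,\kappa_+^{-1}p)=\varepsilon_0E$.
\item For $x_2<-L$ we have $\theta=\pi/2$, $E=(Jw,0)$ and $iH=(0,p)$. The right-hand sides are $(0,\kappa_-^{-1}p)=\mu_0(iH)$ and $(\rho_-Jw,0)=\varepsilon_0E$.
\end{itemize}
Thus $(E,H)$ solves \eqref{eq:maxwell} with $\omega=1$, and $|E|^2+|H|^2=|p|^2+|w|^2$.

Applying this to the solutions of Proposition \ref{prop:flat}, we obtain (ii) and an exponentially decaying solution. The latter is in the domain of $\M$ by \eqref{eq:maxwell}. Its translates by $(n,0)$, $n\in\Z$, are eigenfunctions too. They are linearly independent, as one sees by taking Fourier transforms. This proves (iii).
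\end{proof}

\begin{rmk}
Dividing all permittivities and permeabilities by $\omega$ moves the flat band to any frequency $\omega>0$. The bound mode is not an artefact of a failure of unique continuation. The function $p$ solves a scalar elliptic equation in the plane, so the field \eqref{eq:fields} vanishes on no open set.
\end{rmk}

\begin{rmk}
The jumps of the coefficients can be arbitrarily small across the lines $x_1\in\Z$, and they are needed only for the bandgap. If we take $\delta=0$ in \eqref{eq:phi}, then $\rho$ and $\kappa$ are smooth, and Proposition \ref{prop:modes} gives defect modes for all $\alpha\in(\pi,2\pi)$. Where $\theta=0$ or $\theta=\pi/2$, the fields \eqref{eq:fields} do not involve the parameters of the other polarization. So we may take $\theta$ smooth and constant near $x_2=\pm L$, and interpolate these parameters smoothly there. Integrating the modes against a smooth compactly supported function of $\alpha$, we obtain a bound mode for a $C^\infty$ line defect in a $C^\infty$ crystal.
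\end{rmk}

\section{Concluding remarks}\label{sec:concl}

We have shown that confinement by a bandgap does not imply propagation. A periodic defect of finite width in a planar photonic crystal can have an exactly flat band in the gap, with exponentially localized bound modes. Consequently, the theorems of \cite{HR,Filonov} do not extend to general lossless Maxwell media in the plane, even if one considers only frequencies in a bandgap.

The flatness comes from an index, and no parameter is tuned to achieve it. In Appendix \ref{app:glue}, any other orientation-preserving interpolation with the same symmetries and without critical points would serve. The examples therefore form a family depending on arbitrary functions. We do not claim that the band stays flat under general perturbations of the coefficients.

Two cases are left open. One is that of non-magnetic media. The other is that of a scalar equation with discontinuous coefficients and the same crystal on both sides, such as the bubbly crystal of \cite{AHY} at arbitrary contrast and frequency. Propositions \ref{prop:gap} and \ref{prop:flat} show that a proof of absence of bound modes for general scalar media would have to use the fact that the two sides are the same.

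\appendix

\section{Proof of Proposition \ref{prop:glue}}\label{app:glue}

We first join $f_+$ to $f_-$ by a map which is not holomorphic, and then change the complex structure.

Consider the curves $a_+(x_1)$ and $a_-(x_1-\frac i4)$, $x_1\in\R$. Since $q_0<0.21$, the series \eqref{eq:ap} gives, on the line $x_2=0$,
$$\Re a_+'\ge\pi\Big(1-\frac{4q_0^2}{1-q_0^2}\Big)>0,\qquad|\Im a_+|\le\frac{2q_0}{(1-q_0^2)^2}<\frac12 .$$
On the line $x_2=-\frac14$, we use $2\cosh(\pi n/2)=q_0^{-n}+q_0^n$ in \eqref{eq:am} to obtain
$$\Re a_-'\ge\pi\Big(1-2\sum_{n\ge1}(q_0^n+q_0^{3n})\Big)>0,\qquad\Im a_-\le-\frac\pi4+\frac{q_0}{1-q_0}<-\frac12 .$$
Hence the two curves can be written as $X_\pm(x_1)+ig_\pm(X_\pm(x_1))$. The functions $X_\pm$ are odd, with $X_\pm'>0$ and $X_\pm(x_1+1)=X_\pm(x_1)+\pi$. The functions $g_\pm$ are smooth, even and $\pi$-periodic, with $g_-<-\frac12<g_+$.

For $-\frac14\le x_2\le0$, put $y=1+4x_2$ and define
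$$X=(1-y)X_-(x_1)+yX_+(x_1),\qquad a=X+i\big((1-y)g_-(X)+yg_+(X)\big).$$
The Jacobian of $a$ is $4\,\p_1X\,(g_+-g_-)(X)>0$. Let $F=f_\pm$ in $\Pi_\pm$, and $F=e^{ia}$ in the strip between them. Then $F$ is a locally Lipschitz map into the sphere, with $F(z+1)=-F(z)$ and $F(-\bar z)=\overline{F(z)}$. It is a local homeomorphism near the closed strip. Indeed, along each boundary line the two pieces agree and have positive Jacobians, so they map the two sides of the line to opposite sides of the image curve.

The Beltrami coefficient of $F$ equals $\pb a/\p a$ in the strip and vanishes outside it. It is $1$-periodic and its supremum norm is less than $1$. In the variable $w=e^{2\pi iz}$, it becomes a Beltrami coefficient supported in a compact annulus and symmetric under $w\mapsto\bar w$. By the measurable Riemann mapping theorem \cite[Chapter 5]{AIM}, there is a unique quasiconformal homeomorphism $\Omega$ of the sphere which has this coefficient and fixes $0$, $1$ and $\infty$. By uniqueness, it commutes with $w\mapsto\bar w$.

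Let $\Phi$ be the lift of $\Omega$ defined by $e^{2\pi i\Phi(z)}=\Omega(e^{2\pi iz})$ and $\Phi(0)=0$. It commutes with $z\mapsto z+1$ and $z\mapsto-\bar z$, and it is holomorphic in $\Pi_\pm$. Since $\Omega$ is conformal at $0$ and $\infty$, the function $\Phi(z)-z$ converges to a constant as $x_2\to\pm\infty$, at the rate $e^{-2\pi|x_2|}$ and with all derivatives. The mirror symmetry forces these two constants to be purely imaginary.

Finally, $F$ and $\Phi$ have the same Beltrami coefficient. By the Stoilow factorization theorem \cite[Chapter 5]{AIM}, $f=F\circ\Phi^{-1}$ is meromorphic. Properties (i) and (ii) follow. The critical points of $f$ are the points where it is not locally injective, which gives (iii). \qed

\section{Analytic solutions of Fredholm equations}\label{app:fred}

\begin{lem}\label{lem:fred}
Let $T(k)$ be a holomorphic family of Fredholm operators of index $1$ on a Hilbert space $\mathcal H$, defined near a compact interval $I\subset\R$. Then there is a holomorphic function $c(k)\in\mathcal H$, defined near $I$ and without zeros on $I$, such that $T(k)c(k)=0$.
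\end{lem}

\begin{proof}
By compactness of $I$, there is a subspace $N\subset\mathcal H$ of finite dimension $n$ such that
$$\widetilde T(k):\mathcal H\oplus N\to\mathcal H,\qquad(c,\nu)\mapsto T(k)c+\nu,$$
is surjective for all real $k$ near $I$. Its kernel has dimension $n+1$. The orthogonal projection onto this kernel, $P(k)=1-\widetilde T^*(\widetilde T\widetilde T^*)^{-1}\widetilde T$, is real-analytic in $k$, and so extends holomorphically near $I$.

Choose $k_0\in I$ and a basis $e_0,\dots,e_n$ of the range of $P(k_0)$. The $N$-components of the vectors $P(k)e_j$ form an $n\times(n+1)$ matrix with holomorphic entries. It has a non-zero null vector over the field of meromorphic functions. Clearing denominators, we find holomorphic functions $\lambda_j(k)$, not all zero, such that
$$\sum_j\lambda_j(k)P(k)e_j=(c(k),0).$$
Then $T(k)c(k)=0$. The vectors $P(k)e_j$ are linearly independent near $k_0$, so $c$ is not identically zero. Dividing $c$ by a polynomial removes its finitely many zeros on $I$.
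\end{proof}

\end{document}
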